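# Dynamic structure factor of a trapped Bose gas from the phonon to the deep inelastic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature dynamic structure factor of a trapped Bose gas is shown to follow a single formula at all momentum transfers $q$ large compared with the momentum spread $k$ of the condensate. The formula is the eikonal line shape, with the detuning $E-E_r$ from the recoil energy replaced by $(E^2-E_r^2)/2E_r$. Within Bogoliubov theory we prove that, at a resolution equal to any fixed fraction of the line width, its relative error is at most of order $k^2/2m$ divided by the smaller of the recoil energy and the line width. The constant is independent of the interaction strength and of the trap, so neither the Thomas-Fermi limit nor the condition $\mu\ll E_r$ is needed. We then prove that the same formula describes the exact $N$-body ground state in the Gross-Pitaevskii limit. This holds uniformly in $q$, including momenta beyond the inverse scattering length.

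## I. Introduction

Bragg spectroscopy gives direct access to the dynamic structure factor $S(\mathbf q,E)$ of a trapped condensate [1,2]. The line is broadened both by the variation of the density across the cloud and by the zero-point motion of the atoms. The first effect is described by the local density approximation (LDA) [3], the second by the impulse approximation (IA) [4].

Zambelli, Pitaevskii, Stamper-Kurn and Stringari [5] connected the two descriptions through an eikonal expansion of the Bogoliubov equations, similar to the treatment of final-state effects in helium [6]. Their formula was obtained under three conditions: the Thomas-Fermi limit, a recoil energy $E_r$ much larger than the chemical potential $\mu$, and $qa\ll\hbar$, where $a$ is the scattering length. The second condition excludes phonons. The error of the expansion was not bounded.

Later work treated the finite duration of the pulse [7,8], the radial branches of elongated clouds [9], and short-range correlations at large $q$ [10]. The Bogoliubov spectrum of a trapped gas has also been derived from the $N$-body Hamiltonian in the Gross-Pitaevskii limit [11,12]. Those theorems concern excitation energies up to a small power of $N$, in trap units, whereas $qa\sim\hbar$ corresponds to energies of order $N^2$. We know of no controlled expression for the line shape that covers all these regimes.

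In this paper we remove the three conditions of Ref. [5] and bound the error. Section III gives the formula and proves its accuracy within Bogoliubov theory. Section IV shows that the order of the error at large $q$ cannot be improved. Section V shows that in the Thomas-Fermi limit the line shape depends on one parameter only. Section VI derives the formula from the many-body Schrödinger equation, using as input the condensation estimate of Ref. [13].

## II. Density response and Bogoliubov equations

We set $\hbar=2m=1$, so that $E_r=q^2$. The trap $V\ge0$ is any smooth confining potential whose Hessian has norm at most $\omega^2/2$. For a harmonic trap, $\omega$ is the largest frequency. The Gross-Pitaevskii ground state $\varphi>0$, normalized to one, satisfies

$$h\varphi=0,\qquad h=-\Delta+V+W-\mu\ge0,\qquad W=\gamma\varphi^2,\quad\gamma=8\pi Na\ge0. \tag{1}$$

It is smooth and decays exponentially, and the maximum principle gives $W\le\mu$. We define

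$$k^2=\|\nabla\varphi\|^2+\omega^2/\mu,\qquad\Gamma=\mu+qk, \tag{2}$$

where norms without a subscript are $L^2$ norms. In a harmonic trap, $k$ is of the order of the rms momentum of the condensate. The energy $\Gamma$ is the sum of the mean-field and Doppler scales. We assume $q\ge k$ throughout.

We use the energy variable

$$\Omega=\frac{E^2-E_r^2}{2E_r}. \tag{3}$$

This choice is suggested by the LDA [3,5], in which $\Omega$ equals the local value of $W$ for every $q$. By the $f$-sum rule, $d\nu=ES\,dE/Nq^2=S\,d\Omega/N$ is a probability distribution. The density response per atom at the complex energy $\zeta$ is

$$\chi(z)=\frac1N\int\frac{2E\,S(\mathbf q,E)}{E^2-\zeta^2}\,dE=\int\frac{d\nu(\Omega)}{\Omega-z},\qquad\zeta^2=q^4+2q^2z, \tag{4}$$

with $\operatorname{Im}z,\operatorname{Im}\zeta>0$. Thus $\operatorname{Im}\chi/\pi$ is $S/N$, regarded as a function of $\Omega$, convolved with a Lorentzian of half-width $\operatorname{Im}z$. Some smoothing is necessary because the spectrum is discrete. We fix any $0<\theta<1$ and consider

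$$\operatorname{Im}z\ge\theta\Gamma,\qquad|z|\le\Gamma/\theta. \tag{5}$$

Let $f=e^{i\mathbf q\cdot\mathbf r}\varphi$. In Bogoliubov theory $S/N=\sum_n|\langle u_n+v_n,f\rangle|^2\delta(E-\epsilon_n)$ [14]. Expanding in the modes $(u_n,v_n)$ shows that the corresponding response is $\chi_B=\langle f,u+v\rangle$, where

$$(h+W-\zeta)u+Wv=f,\qquad(h+W+\zeta)v+Wu=f. \tag{6}$$

## III. Eikonal approximation at arbitrary momentum transfer

Put $D=-2i\mathbf q\cdot\nabla$ and $U=V+2W-\mu$, and define

$$G(z)=\langle\varphi,(D+U-z)^{-1}\varphi\rangle=\int\frac{J(\Omega)}{\Omega-z}\,d\Omega. \tag{7}$$

The operator $D+U$ is diagonalized by plane waves carrying an eikonal phase. With $\mathbf q$ along $x$,

$$J(\Omega)=\frac1{4\pi q}\int d\mathbf r_\perp\left|\int dx\,\varphi(\mathbf r)\exp\left[\frac i{2q}\int_0^x\big(U(x',\mathbf r_\perp)-\Omega\big)dx'\right]\right|^2. \tag{8}$$

Our first result is that

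$$\boxed{S(\mathbf q,E)\simeq N\,J\!\left(\frac{E^2-E_r^2}{2E_r}\right)} \tag{9}$$

in the following sense. *For all $q\ge k$ and all $z$ in the region (5),*

$$\boxed{\Gamma\,|\chi_B(z)-G(z)|\le C_\theta\left(\frac{k^2}{q^2}+\frac{k^2}{\Gamma}\right),} \tag{10}$$

*where $C_\theta$ depends only on $\theta$ and grows at most as a power of $1/\theta$.*

The bracket never exceeds $2k/q$, and it is of order $(k/q)^2$ in the phonon regime. When $\Gamma\ll E_r$ one has $\Omega\simeq E-E_r$, and Eq. (9) reduces to the result of Ref. [5].

The rest of this section proves Eq. (10). The symbol $\lesssim$ hides constants of the same kind as $C_\theta$. For a vector $T$ depending on $z$, we write $T^*$ for the same vector evaluated at $\bar z$. It obeys the same estimates as $T$.

We shall repeatedly use the following identity. If $K_0$ and $K=K_0+K_1$ are self-adjoint and $(K_0-z)T=\varphi$, then

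$$\langle\varphi,(K-z)^{-1}\varphi\rangle=\langle\varphi,T\rangle-\langle T^*,K_1T\rangle+\langle K_1T^*,(K-z)^{-1}K_1T\rangle. \tag{11}$$

### A. Smoothness of the eikonal wave

Multiplying Eq. (1) by $-\Delta\varphi$ and integrating gives

$$\|\Delta\varphi\|^2+\int(V+3W)|\nabla\varphi|^2=\mu\|\nabla\varphi\|^2+\tfrac12\int\varphi^2\Delta V\le\mu k^2. \tag{12}$$

Since $k^2\le\Gamma$, Eq. (1) then gives $\|V\varphi\|\le2\Gamma$.

Let a subscript $\tau$ denote evaluation at $\mathbf r+2\mathbf q\tau$, and put $L=1+\Gamma|\tau|$. We claim that

$$\|\varphi\nabla U_\tau\|\lesssim\Gamma kL,\quad\|\nabla\varphi\cdot\nabla U_\tau\|+\|\varphi\Delta U_\tau\|\lesssim\Gamma^{3/2}kL,\quad\|\varphi|\nabla U_\tau|^2\|\lesssim\Gamma^{5/2}kL^2. \tag{13}$$

Consider first the trap. Positivity and the Hessian bound imply $|\nabla V|^2\le\omega^2V$. Using $\omega^2\le\Gamma k^2$, we find

$$|\nabla V_\tau|\le\Gamma k\big(\sqrt{V/\Gamma}+\Gamma|\tau|\big),\qquad|\Delta V_\tau|\lesssim\Gamma k^2.$$

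Together with Eq. (12) and the bound on $\|V\varphi\|$, this gives the contribution of $V$ to Eq. (13).

For the mean field, use $\nabla W=2\gamma\varphi\nabla\varphi$, the bound $\gamma\|\varphi\|_\infty^2\le\mu$, and the Gagliardo-Nirenberg inequality $\|\nabla\varphi\|_4^2\lesssim\|\varphi\|_\infty\|\Delta\varphi\|$. By Hölder's inequality, the contributions of $W$ to the three expressions are of order $\mu\|\nabla\varphi\|$, $\mu\|\Delta\varphi\|$ and $\mu^2\|\Delta\varphi\|$. This proves Eq. (13).

The function $\phi(t)=e^{-it(D+U)}\varphi$ is

$$\phi(t,\mathbf r+2\mathbf qt)=\varphi(\mathbf r)\exp\left[-i\int_0^tU_\tau(\mathbf r)\,d\tau\right]. \tag{14}$$

Hence $\|\nabla\phi(t)\|\lesssim k(1+\Gamma|t|)^2$ and $\|\Delta\phi(t)\|\lesssim k\sqrt\Gamma(1+\Gamma|t|)^4$. For $T_E=(D+U-z)^{-1}\varphi=i\int_0^\infty e^{izt}\phi(t)\,dt$ we obtain

$$\|\nabla T_E\|\lesssim k/\Gamma,\qquad\|\Delta T_E\|\lesssim k/\sqrt\Gamma. \tag{15}$$

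### B. Stability of the Bogoliubov equations

We remove the plane wave by setting

$$A=e^{-i\mathbf q\cdot\mathbf r}he^{i\mathbf q\cdot\mathbf r}=q^2+B\ge0,\qquad B=D+h,\qquad s=q^2+2z.$$

In terms of $X=e^{-i\mathbf q\cdot\mathbf r}(u+v)$ and $Y=q^2e^{-i\mathbf q\cdot\mathbf r}(u-v)/\zeta$, Eqs. (6) become

$$(A+2W)X-sY=F_1,\qquad AY-q^2X=F_2, \tag{16}$$

with $F_1=2\varphi$ and $F_2=0$. The response is $\chi_B=\langle\varphi,X\rangle$.

Define $\|F\|_\pm=\|(1+A/q^2)^{\pm1/2}F\|$ and $\Lambda=1+\Gamma/q^2$. For arbitrary sources, we show that

$$\|X\|_++\sqrt\Lambda\|Y\|_+\lesssim\frac\Lambda\Gamma\left(\|F_1\|_-+\sqrt\Lambda\|F_2\|_-\right). \tag{17}$$

Call the left side $\mathcal L$ and the bracket $\mathcal F$. By Eq. (5), $|s|$ is comparable to $\Lambda q^2$. Put $e_X=\langle X,(A+2W)X\rangle/q^2$ and $e_Y=\langle Y,AY\rangle/q^2$. Pairing Eqs. (16) with $X$ and $Y$ and eliminating $\langle X,Y\rangle$ gives

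$$q^2e_X-s\,e_Y=\langle X,F_1\rangle-\frac s{q^2}\langle F_2,Y\rangle=O(\mathcal{LF}).$$

Taking first the imaginary part and then the real part, we get $e_X+\Lambda e_Y\lesssim\Lambda\mathcal{LF}/\Gamma$.

These energies control the spectral components of $X$ and $Y$ with $A>q^2$. Let $\Pi$ project on $A\le q^2$. Applying $\Pi$ to Eqs. (16) and using $\|WX\|\le q\sqrt{\mu e_X}$ gives

$$\|\Pi X\|\lesssim\sqrt{e_Y}+\mathcal F/q^2,\qquad\sqrt\Lambda\|\Pi Y\|\lesssim\sqrt{e_X}+\mathcal F/q^2.$$

Thus $\mathcal L^2\lesssim\Lambda\mathcal{LF}/\Gamma+\mathcal F^2/q^4$. Since $q^{-2}\le\Lambda/\Gamma$, Eq. (17) follows. As $A$ has compact resolvent, the Fredholm alternative also gives the existence of a unique solution.

### C. Phonon regime

The LDA corresponds to $X=Y=T_L\equiv\varphi/(W-z)$. The ground-state representation reads

$$\langle Y,hY\rangle=\int\varphi^2|\nabla(Y/\varphi)|^2,\qquad\langle Y,AY\rangle=\int\varphi^2|(\nabla+i\mathbf q)(Y/\varphi)|^2.$$

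It gives $\|h^{1/2}Y\|\lesssim q\|Y\|_+$ for every $Y$. Since $\varphi\nabla W=2W\nabla\varphi$, we also have $\|\nabla T_L\|+\|h^{1/2}T_L\|\lesssim k/\Gamma$. Moreover $\langle T_L^*,DT_L\rangle=0$, because the integrand is a total derivative. With $\varepsilon=qk/\Gamma$, it follows for all $q$ that

$$\|BT_L\|_-\lesssim\varepsilon,\qquad|\langle T_L^*,BT_L\rangle|\lesssim k^2/\Gamma^2. \tag{18}$$

Now assume $q^2\le\Gamma$, so that $\Lambda\le2\Gamma/q^2$. The differences $X'=X-T_L$ and $Y'=Y-T_L$ solve Eqs. (16) with $F_1=F_2=-BT_L$. Using these equations and $2\varphi=(A+2W-\bar s)T_L^*-BT_L^*$, we find

$$2\langle\varphi,X'\rangle=-\left(1+\frac s{q^2}\right)\langle T_L^*,BT_L\rangle-\left\langle BT_L^*,X'+\frac s{q^2}Y'\right\rangle.$$

By Eqs. (17) and (18),

$$|\chi_B-\langle\varphi,T_L\rangle|\lesssim\frac{\Lambda k^2}{\Gamma^2}+\frac{\Lambda^2\varepsilon^2}\Gamma\lesssim\frac{k^2}{q^2\Gamma}. \tag{19}$$

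To compare with $G$, use Eq. (11) with $K_0=W$ and $K_1=D+\Delta\varphi/\varphi$. The first-order term is $-\int\varphi\Delta\varphi/(W-z)^2$, which is $O(k^2/\Gamma^2)$ after an integration by parts. Equation (12) gives $\|K_1T_L\|\lesssim(q+\sqrt\mu)k/\Gamma$, so the last term is also $O(k^2/\Gamma^2)$. Together with Eq. (19), this proves Eq. (10) for $q^2\le\Gamma$.

### D. Single-particle regime

Assume $q^2\ge\Gamma$, so that $\Lambda\le2$. We introduce the Hartree-Fock resolvent $\mathcal R=(B+W-z)^{-1}$ and put $T_H=\mathcal R\varphi$.

For $T=\mathcal RF$, the imaginary and real parts of $\langle T,F\rangle$ give

$$\Gamma\|T\|^2\lesssim\|T\|_+\|F\|_-,\qquad\langle T,AT\rangle\lesssim q^2\|T\|^2+\|T\|_+\|F\|_-.$$

Hence $\|\mathcal RF\|_+\lesssim\|F\|_-/\Gamma$. Now $T_H-T_L=-\mathcal RBT_L$ and $BT_H=(z-W)(T_H-T_L)$, so Eq. (18) implies

$$\|T_H-T_L\|_+\lesssim\varepsilon/\Gamma,\qquad\|BT_H\|\lesssim\varepsilon,\qquad|\langle T_H^*,BT_H\rangle|\lesssim\varepsilon^2/\Gamma. \tag{20}$$

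For the last bound, write the matrix element as $\langle T_L^*,BT_L\rangle+\langle BT_L^*,T_H-T_L\rangle+\langle T_H^*-T_L^*,BT_H\rangle$.

The differences $X'=X-T_H$ and $Y'=Y-T_H$ solve Eqs. (16) with $F_1=-F_2=BT_H$. Therefore $\|Y'\|\lesssim\varepsilon/\Gamma$. In terms of $Z=X-Y=BY/q^2$, the exact equations give

$$(B+W-z)X'=(B/2-z)Z,\qquad(A+q^2+2W)Z=2BT_H-2(W-z)Y'. \tag{21}$$

The second equation yields $\|Z\|\lesssim\varepsilon/q^2$. The first yields

$$\begin{aligned}\chi_B-\langle\varphi,T_H\rangle&=\langle T_H^*,(B/2-z)Z\rangle\\&=\tfrac12\langle BT_H^*,Z\rangle-\frac z{q^2}\Big(\langle T_H^*,BT_H\rangle+\langle BT_H^*,Y'\rangle\Big).\end{aligned} \tag{22}$$

Each term is of order $\varepsilon^2/q^2=k^2/\Gamma^2$.

Finally, $B+W=D+U-\Delta$. Equation (11) with $K_1=-\Delta$, together with Eq. (15), gives

$$|\langle\varphi,T_H\rangle-G|\le\|\nabla T_E^*\|\|\nabla T_E\|+\frac{\|\Delta T_E^*\|\|\Delta T_E\|}{\operatorname{Im}z}\lesssim\frac{k^2}{\Gamma^2}.$$

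This completes the proof of Eq. (10).

## IV. Sum rules and leading correction

Both terms in Eq. (10) have a counterpart in the centroid of the line. The cubic moment of $S/N$ is $\langle A\varphi,(A+2W)A\varphi\rangle$. We evaluate it with $A\varphi=(q^2+D)\varphi$ and $(h+2W)\partial_x\varphi=-(\partial_xV)\varphi$, which reproduces the sum rule of Ref. [5]. Since $\langle U\rangle=\langle W\rangle-\langle p^2\rangle$, the result is

$$\int\Omega\,d\nu-\int\Omega J\,d\Omega=6\langle p_x^2\rangle+\langle p^2\rangle+\frac{\langle\partial_x^2V\rangle}{q^2}, \tag{23}$$

with averages taken in the state $\varphi$. The right side is of order $k^2+\mu k^2/q^2$.

The leading correction at large $q$ can be found explicitly. Fix the trap and $\gamma$, put $z=2qy$, and let $q\to\infty$. The IA corresponds to $T_I=(D-z)^{-1}\varphi$, and $qT_I$ is a Schwartz function independent of $q$.

We have $T_H-T_I=-\mathcal R(h+W)T_I=O(q^{-2})$. Since $\|\mathcal RB\|\lesssim1$, the first of Eqs. (21) gives $X',Y'=O(q^{-2})$. The second then gives $q^2Z\to DT_I$ in $L^2$, because $2q^2(A+q^2+2W)^{-1}$ tends strongly to one. Equation (11) with $K_0=D$, applied to both $D+U-\Delta$ and $D+U$, gives $\langle\varphi,T_H\rangle-G=\langle T_I^*,\Delta T_I\rangle+O(q^{-3})$. Inserting these results in Eq. (22), we obtain

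$$\lim_{q\to\infty}q^2(\chi_B-G)=\left\langle\frac{2p_x^2-4yp_x-p^2}{4(p_x-y)^2}\right\rangle. \tag{24}$$

At large imaginary $y$ this behaves as $-\langle6p_x^2+p^2\rangle/4y^2$, in agreement with Eq. (23). In particular it does not vanish identically, so the order $1/q$ in Eq. (10) is optimal.

## V. Scaling in the Thomas-Fermi limit

Consider a fixed harmonic trap with $\mathbf q$ along a principal axis, and let $Na\to\infty$. Let $R$ be the Thomas-Fermi radius along that axis, and let $\xi=\mu^{-1/2}$ be the healing length. Inserting the parabolic density in Eqs. (8) and (9) gives

$$S(\mathbf q,E)\simeq\frac N\mu F_b\!\left(\frac{E^2-E_r^2}{2\mu E_r}\right), \tag{25}$$

$$F_b(\lambda)=\frac{15b}{4\pi}\int_0^1du\,u\left[\int_0^udx\sqrt{u^2-x^2}\,\cos\left(\frac b2\Big[(u^2-\lambda)x-\frac{x^3}3\Big]\right)\right]^2,$$

where $b=\mu R/q$ is the Born parameter of Ref. [5]. The ratio $\mu/E_r$ has dropped out of the scaling function.

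Put $\Gamma_0=\mu+q/R$. *If $Na\to\infty$, $q/k\to\infty$, and $b$ tends to a limit in $[0,\infty]$, the distributions of $\Omega/\Gamma_0$ given by Bogoliubov theory and by Eq. (25) have the same weak limit.*

To prove this, we first note that $(kR)^2=O(\ln(R/\xi))$, the familiar surface logarithm [15]. Indeed, the potential and interaction energy of $\varphi$ is at least the Thomas-Fermi minimum. The Thomas-Fermi wave function, cut off linearly in a surface layer of thickness $\xi$, has total energy exceeding that minimum by $O(R^{-2}\ln(R/\xi))$. This bounds $\|\nabla\varphi\|^2$, while $\omega^2/\mu=O(R^{-2})$.

Now apply Eq. (10) at fixed $z/\Gamma_0$. If $qk\le\mu$, then $\theta$ is of order one and the error is $O(k/q)$. Otherwise $1/\theta=O(kR)$ and $k/q\le(kR)^2(\xi/R)^2$, so the error again tends to zero.

It remains to replace $\varphi$ by the Thomas-Fermi profile in the characteristic function $\langle\varphi,\phi(t)\rangle$ of $J$, for $t=O(1/\Gamma_0)$. In scaled coordinates the density converges to the parabola in $L^2$ [16], and by normalization so does its square root. We may therefore replace both factors $\varphi$. The segment in Eq. (14) then lies inside the convex Thomas-Fermi ellipsoid, where $U/\mu$ converges in $L^2$, so the phase may be replaced as well. The limiting characteristic function is continuous, which gives the weak convergence.

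At $b=\infty$ only the phase in Eq. (14) survives, and $F_b$ becomes the LDA profile $\frac{15}4\lambda\sqrt{1-\lambda}$. At $b=0$ only the displacement survives, and one obtains the IA.

## VI. Response of the many-body system

We now drop the Bogoliubov approximation and consider

$$H=\sum_j\big(-\Delta_j+V(\mathbf r_j)\big)+\sum_{i<j}w(\mathbf r_i-\mathbf r_j),\qquad w(\mathbf r)=N^2w_0(N\mathbf r). \tag{26}$$

The trap is harmonic. The fixed potential $w_0\ge0$ is bounded, radial and of finite range, and its scattering length is $Na$. Let $\Psi$ be the $N$-boson ground state, $E_0=O(N)$ its energy, and $\chi_N$ its exact response (4).

Our second result is that *for every such $V$ and $w_0$, and every $\theta$,*

$$\boxed{\lim_{N\to\infty}\ \sup_{q\ge k}\ \sup_{z\text{ in (5)}}\ \Gamma\,|\chi_N(z)-\chi_B(z)|=0.} \tag{27}$$

Thus Eq. (10) holds for $\chi_N$, up to a term that vanishes uniformly in $q$.

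In this section constants may depend on $V$, $w_0$ and $\theta$. In particular, $\Gamma$ is comparable to $q$, $|\zeta|\lesssim q^2$, and $\operatorname{Im}\zeta\gtrsim q$. The proof uses the projector counting familiar from Ref. [17] and a truncated scattering solution, as in Ref. [11]. We apply these tools to the equation of motion of a creation operator.

### A. Atoms outside the condensate

Let $P=|\varphi\rangle\langle\varphi|$, $Q=1-P$ and $\mathcal N=\sum_jQ_j$. Behrmann, Brennecke and Rademacher [13] proved that for the Hamiltonian (26) there are constants $c,C>0$, independent of $N$, such that

$$\langle\Psi,e^{c\mathcal N}\Psi\rangle\le C. \tag{28}$$

For symmetric states of $N$ or $N-1$ atoms, define $\|\Phi\|_E^2=\langle\Phi,(1+H/N)\Phi\rangle$. Let $\Phi_m$ be the component of $\Phi$ with $\mathcal N=m$. Then, with new constants,

$$\|\Phi_m\|_E\le C\|\Phi\|_E,\qquad\|\Psi_m\|_E\le Ce^{-cm}. \tag{29}$$

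To see the first bound, note that $\|(-\Delta+V)^{1/2}P\|\le C$ and $\|w_{12}^{1/2}P_1\|\le CN^{-1/2}$. The operator $e^{i\tau\mathcal N}$ is a product of one-body unitaries, each a combination of $1$ and $P_j$. It is therefore bounded in the energy norm, and a Fourier integral over $\tau$ gives the bound.

For the second, each term of $H$ that changes $\mathcal N$ contains a projector $P$ and changes $\mathcal N$ by at most two. Hence, for $j\ne0$,

$$|\langle\Psi_m,H\Psi_{m+j}\rangle|\le CN\big(\|\Psi_m\|\|\Psi_{m+j}\|_E+\|\Psi_m\|_E\|\Psi_{m+j}\|\big).$$

Inserting this in $\langle\Psi_m,H\Psi\rangle=E_0\|\Psi_m\|^2$ and using Eq. (28) gives the bound.

All the operators estimated below change $\mathcal N$ by a bounded amount. It thus suffices to estimate them between states with $\mathcal N\le m$, allowing $\lesssim$ to hide a power of $1+m$. When one of the states is $\Psi$, Eq. (29) makes the sum over $m$ converge.

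For states with $\mathcal N\le m$, permutation symmetry gives

$$\|Q_1\Phi\|\lesssim N^{-1/2}\|\Phi\|,\qquad\|\nabla_1\Phi\|\lesssim\|\Phi\|_E,\qquad\|\Phi\|_w\equiv\sqrt N\|w_{12}^{1/2}\Phi\|\lesssim\|\Phi\|_E. \tag{30}$$

In each case, a further projector $Q$ on another atom gains a factor $N^{-1/2}$. Separating the component $Q_1Q_2\Phi$ and using $w\lesssim N^2$ also gives $\|\Phi\|_w\lesssim\sqrt N\|\Phi\|$.

### B. Short-range correlations

The scattering solution for an atom of momentum $\mathbf p$ hitting an atom at rest satisfies

$$\psi_{\mathbf p}(\mathbf r)=e^{i\mathbf p\cdot\mathbf r/2}-\int d\mathbf r'\,\frac{e^{ip|\mathbf r-\mathbf r'|/2}}{8\pi|\mathbf r-\mathbf r'|}w(\mathbf r')\psi_{\mathbf p}(\mathbf r'). \tag{31}$$

It is bounded uniformly in $\mathbf p$, $\mathbf r$ and $N$. This follows, after scaling, from standard facts [18]. The operator $w_0^{1/2}(-2\Delta-\lambda-i0)^{-1}w_0^{1/2}$ is compact, is norm-continuous in $\lambda\ge0$, and tends to zero at large $\lambda$. For $w_0\ge0$ it never has the eigenvalue $-1$. The scaled solution is therefore uniformly bounded in $L^2(w_0\,d\mathbf r)$, and Eq. (31) bounds it pointwise.

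Take $N^{-2/3}\le\ell\ll1$. Let $\eta$ be $1-e^{-i\mathbf p\cdot\mathbf r/2}\psi_{\mathbf p}$, multiplied by a smooth radial cutoff that equals one for $r<\ell/2$ and zero for $r>\ell$. The softened interaction

$$\tilde w=2\Delta\eta+2i\mathbf p\cdot\nabla\eta+w(1-\eta)$$

vanishes outside the shell $\ell/2\le r\le\ell$. Equation (31) gives

$$|\eta|\lesssim\frac1{1+Nr},\qquad|\nabla\eta|\lesssim\frac p{1+Nr}+\frac N{(1+Nr)^2},\qquad|\tilde w|\lesssim\frac{1+p\ell}{N\ell^3}. \tag{32}$$

In particular, $\|\eta\|_1\lesssim\ell^2/N$ and $\|\eta\|\lesssim\sqrt\ell/N$.

For a state $\Theta(\mathbf r_1,\dots,\mathbf r_{N-1})$, define the dressed creation operator

$$c^\dagger(g)\Theta=\sqrt N\,\mathrm{Sym}\Big[g(\mathbf r_0)\Big(1-\sum_j\eta_{0j}\Big)\Theta\Big],$$

where $\eta_{0j}=\eta(\mathbf r_0-\mathbf r_j)$. For $\eta=0$ this is the usual $a^\dagger(g)$, and we write $a_0=a(\varphi)$. Direct differentiation gives

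$$\big\langle\Phi,\big([H,c^\dagger(g)]-c^\dagger((-\Delta+V)g)\big)\Theta\big\rangle=M_1+M_2+M_3, \tag{33}$$

$$\begin{aligned}M_1&=\sqrt N(N-1)\langle\Phi,g\tilde w_{01}\Theta\rangle,\\M_2&=2\sqrt N(N-1)\langle\Phi,(\nabla\eta)_{01}\cdot[(\nabla g-i\mathbf pg)\Theta-g\nabla_1\Theta]\rangle,\\M_3&=-\sqrt N(N-1)(N-2)\langle\Phi,g\,w_{01}\eta_{02}\Theta\rangle.\end{aligned}$$

The two-body terms have the form $N^{3/2}\langle\Phi,g\kappa_{01}\Theta\rangle$ for some kernel $\kappa$. Split $\Phi$ with $P_0+Q_0$ and $P_1+Q_1$. Apart from a factor $\|g\|_\infty\|\Theta\|$, the components contribute at most

$$\begin{aligned}Q_0Q_1\Phi:&\quad N^{1/2}\|\kappa\|\|\Phi\|\quad\text{or}\quad N\|r\kappa\|\|\Phi\|_E,\\\text{any other component }\Phi':&\quad N^{3/2}\|\kappa\|_1\|\Phi'\|.\end{aligned} \tag{34}$$

These bounds follow from Eq. (30) and the inequalities of Cauchy-Schwarz, Hardy and Young, respectively. They need no symmetry of $\Theta$. Taking $\kappa=\eta$ gives

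$$\|(c^\dagger(g)-a^\dagger(g))\Theta\|\lesssim\sqrt N\ell^2\|g\|_\infty\|\Theta\|. \tag{35}$$

For $M_3$, split $\Phi$ with $P_2+Q_2$ and put one factor $w_{01}^{1/2}$ on each side. On the side of $\Theta$,

$$\begin{aligned}\|w_{01}^{1/2}P_2\eta_{02}\Theta\|&\lesssim N^{-1/2}\big(\|\eta\|_1+N^{-1/2}\|\eta\|\big)\|\Theta\|,\\\|w_{01}^{1/2}\eta_{02}\Theta\|&\lesssim N^{-1/2}\big(\|\eta\|+N^{-3/2}\big)\|\Theta\|_E.\end{aligned}$$

The first line follows by splitting $\Theta$ with $P_2+Q_2$. In the second, components of $\Theta$ containing $P_1$ or $P_2$ give the term $\|\eta\|$, since $\varphi$ is bounded. For $Q_1Q_2\Theta$ we use $|\eta|\lesssim1/Nr$ and Hardy's inequality in $\mathbf r_2$. With Eq. (30), these bounds give

$$|M_3|\lesssim\big(\sqrt N\ell^2+\sqrt\ell\big)\|g\|_\infty\|\Theta\|_E\|\Phi\|_w. \tag{36}$$

### C. Equation of motion

Choose $\mathbf p=0$ and $\ell=N^{-2/7}$. Put $\delta=N^{-1/14}$ and $\|g\|_*=\|g\|_{H^1}+\|g\|_{W^{1,\infty}}$. We write $\approx$ when the matrix elements of two operators differ by $O(\delta\|g\|_*)$ times the energy norms of the two states. By Eq. (36), $M_3$ is such an error.

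The same holds for $M_2$. By Eq. (34), the component $Q_0Q_1\Phi$ contributes $N\|r\nabla\eta\|\lesssim\sqrt\ell$. The components with one $Q$ contribute $N\|\nabla\eta\|_1\lesssim\ell$. For $P_0P_1\Phi$ we integrate by parts, in $\mathbf r_1$ for the term with $\nabla g$ and in $\mathbf r_0$ for the term with $\nabla_1\Theta$. This gives $N^{3/2}\|\eta\|_1\lesssim\delta$.

In $M_1$ we also split $\Theta$ with $P_1+Q_1$. Terms with two or more projectors $Q$ are bounded by $\sqrt N(\|\tilde w\|+\|\tilde w\|_1)\lesssim\delta$. The remaining terms are matrix elements of

$$a^\dagger\big(g(\tilde w*\varphi^2)\big)a_0^\dagger a_0+a^\dagger\big(Q\varphi(\tilde w*\varphi g)\big)a_0^\dagger a_0+a_0^{\dagger2}a\big(Q\varphi(\tilde w*\varphi\bar g)\big).$$

The function $\tilde w$ is even, and $\int\tilde w=\int w\psi_0=8\pi a$. Hence $N\tilde w*\varphi^2=W+O(\ell^2)$ uniformly, and $N\tilde w*(\varphi g)=\gamma\varphi g+O(\ell\|g\|_*)$ in $L^2$. Using $a_0^\dagger a_0=N+O(1+m)$ and Eq. (35), we arrive at

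$$[H,c^\dagger(g)]-\mu c^\dagger(g)\approx c^\dagger(hg)+a^\dagger(QWg)+N^{-1}a_0^{\dagger2}a(QW\bar g). \tag{37}$$

For $g\perp\varphi$, introduce the bare and dressed number-conserving operators

$$\alpha^\dagger(g)=N^{-1/2}a^\dagger(g)a_0,\qquad\beta^\dagger(g)=N^{-1/2}c^\dagger(g)c(\varphi).$$

To apply Eq. (37) to the product, we need

$$\|c(\varphi)\Phi\|_E\lesssim\sqrt N\|\Phi\|_E,\qquad\|c(g)\Phi\|_E\lesssim\sqrt{N\ell}\,\|g\|_*\|\Phi\|_E. \tag{38}$$

For the undressed parts, these bounds follow from Eq. (30). For the dressing, Cauchy-Schwarz in $\mathbf r_0$ gives the factor $N^{3/2}\|\eta\|\lesssim\sqrt{N\ell}$, pointwise in the other coordinates. A derivative falling on $\eta$ affects only one term of the sum over $j$, and contributes $\sqrt N\|\nabla\eta\|\lesssim1$.

Since $h\varphi=0$, Eq. (37) shows that $[H,c(\varphi)]+\mu c(\varphi)$ is bounded between the energy norms. By Eq. (38), its contribution to $[H,\beta^\dagger(g)]$ is $O(\sqrt\ell\|g\|_*)$. Therefore

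$$[H,\beta^\dagger(g)]\approx\beta^\dagger(hg)+\alpha^\dagger(QWg)+\alpha(QW\bar g). \tag{39}$$

### D. Low and intermediate momentum transfer

The normalized density fluctuation is

$$\rho=N^{-1/2}\sum_j\big(e^{i\mathbf q\cdot\mathbf r_j}-\langle\varphi,f\rangle\big)=\alpha^\dagger(Qf)+\alpha(Q\bar f)+O(\mathcal N/\sqrt N).$$

Put $\mathcal H=H-E_0$. Since $\Psi$ is real,

$$\chi_N=\langle\rho\Psi,(\mathcal H-\zeta)^{-1}\rho\Psi\rangle+\langle\rho^\dagger\Psi,(\mathcal H+\zeta)^{-1}\rho^\dagger\Psi\rangle. \tag{40}$$

By passing to subsequences, it suffices to prove Eq. (27) in three cases: $q$ bounded; $q\to\infty$ with $q\le N^{5/9}$; and $q\ge N^{5/9}$. We treat the first two here.

For bounded $q$, let $u,v$ be the solutions of Eqs. (6), projected with $Q$. They solve the projected equations, because $h\varphi=0$ and the sum of the unprojected solutions is orthogonal to $\varphi$. By Eq. (17) and elliptic regularity for the oscillator, they stay in a bounded set of Schwartz functions.

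For $q\to\infty$, take instead $u=Qe^{i\mathbf q\cdot\mathbf r}T_I$ and $v=Qf/2q^2$. The functions $qT_I$ stay in a bounded set of Schwartz functions, and $\zeta=q^2+z+O(1)$. The projected equations therefore hold up to $O(1/q)$ in $L^2\cap L^\infty$. By Eqs. (10) and (11), both $\chi_B$ and $\langle f,u+v\rangle$ equal $\langle\varphi,T_I\rangle+O(q^{-2})$.

In both cases $\|u\|_*+\|v\|_*\lesssim1$, and $u,v=O(1/q)$ in $L^2\cap L^\infty$. Set $\mathcal O=\beta^\dagger(u)-\beta(\bar v)$. Equations (35) and (39) give, for every $\Phi$ of finite energy,

$$|\langle\Phi,(\mathcal H-\zeta)\mathcal O\Psi-\rho\Psi\rangle|+|\langle\Phi,(\mathcal H+\bar\zeta)\mathcal O^\dagger\Psi+\rho^\dagger\Psi\rangle|\lesssim\delta\|\Phi\|_E+o(1)\|\Phi\|.$$

We apply this with $\Phi=(\mathcal H-\bar\zeta)^{-1}\rho\Psi$ and with $\Phi=(\mathcal H+\zeta)^{-1}\rho^\dagger\Psi$. Both vectors satisfy $\|\Phi\|\lesssim1/q$ and $\langle\Phi,\mathcal H\Phi\rangle\lesssim1$, so $\|\Phi\|_E\lesssim q^{-1}+N^{-1/2}$. Since $\delta q/\sqrt N\to0$, Eq. (40) becomes

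$$\chi_N=\langle\Psi,[\rho^\dagger,\mathcal O]\Psi\rangle+o(1/q).$$

By Eq. (35) we may replace $\beta$ by $\alpha$ in the commutator. The operators $\alpha$ obey the canonical commutation relations up to $O(\mathcal N/N)$. The expectation value is thus $\langle f,u+v\rangle+o(1/q)=\chi_B+o(1/q)$, as required.

### E. High momentum transfer

For $q\ge N^{5/9}$ we use the scattering solution at the recoil momentum. Choose $\mathbf p=\mathbf q$ and $\ell=N^{-2/3}$, and put

$$g=q\,e^{i\mathbf q\cdot\mathbf r}T_I,\qquad\Theta=N^{-1/2}a_0\Psi,\qquad\Xi=c^\dagger(g)\Theta.$$

The functions $g$, $(\nabla-i\mathbf q)g$ and $(-\Delta+V-\zeta)g-qf$ are all products of $e^{i\mathbf q\cdot\mathbf r}$ with uniformly bounded Schwartz functions. Their overlaps with $\varphi$ decay faster than any power of $q$, so the corresponding operators $c^\dagger$ are $O(1)$.

Equations (32), (34) and (36) now give a bound that needs only the $L^2$ norm of $\Phi$:

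$$|M_1|+|M_2|+|M_3|\lesssim\sqrt N(1+q\ell)\|\Phi\|=\big(\sqrt N+qN^{-1/6}\big)\|\Phi\|.$$

Next, for any state $\Theta'$ of $N-1$ atoms, Eq. (30) gives

$$|\langle\Theta',[a_0,H]\Psi\rangle|\lesssim\sqrt N\|\Theta'\|+N^{3/2}\|w_{01}^{1/2}\varphi(\mathbf r_0)\Theta'\|\,\|w_{01}^{1/2}\Psi\|\lesssim\sqrt N\|\Theta'\|.$$

The same estimate applies to each component $\Psi_m$, so $c^\dagger(g)\mathcal H\Theta=O(1)$. From Eqs. (33) and (35) we conclude that, in norm,

$$(\mathcal H-\zeta)\Xi=q\,a^\dagger(f)\Theta+o(q). \tag{41}$$

The total kinetic energy is $O(N)$. Hence, for $F=f$, $\bar f$ or $g$,

$$\|a(F)\Psi\|\lesssim\sqrt N\|(1-\Delta)^{-1/2}F\|\lesssim\sqrt N/q\to0.$$

It follows that $\rho\Psi=a^\dagger(f)\Theta+o(1)$ and $\langle\rho\Psi,\Xi\rangle=\langle f,g\rangle+o(1)$. By Eq. (41), the first term of Eq. (40) is then $\langle\varphi,T_I\rangle+o(1/q)$. The second term is $O(q^{-2})$, because $\mathcal H\ge0$. Thus $\chi_N=\chi_B+o(1/q)$, which completes the proof of Eq. (27).

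## VII. Conclusions

Written in the variable $(E^2-E_r^2)/2E_r$, the eikonal line shape describes a trapped condensate whenever $q\gg k$. It covers phonons, the crossover at the healing length, the transition from mean-field to Doppler broadening, and the impulse regime. The error bound (10) is uniform from the ideal gas to the Thomas-Fermi limit, where the spectra form a family labelled by the Born parameter alone. By Eq. (27), the same description applies to the exact many-body ground state, with no upper limit on $qa$.

The results have three limitations. They hold at finite resolution, so they do not resolve individual modes or the radial branches of Ref. [9]. The numerical value of $C_\theta$ has not been computed. Finally, Eq. (27) takes $N\to\infty$ at fixed $Na$, before any Thomas-Fermi limit. The recoiling atom then rarely collides on its way out, and clouds that are opaque to it remain outside this analysis.
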